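\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Field{\mathbb F}
\newcommand\HH{\mathcal H}
\newcommand\hh{\mathfrak h}
\newcommand\FF{\mathcal F}
\newcommand\pp{\mathbf p}

\begin{document}

\title{Delta moves and link homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of Delta moves needed to make a link homotopically trivial is at
least the sum of the absolute values of its triple linking numbers. We show
that for links with $n$ components and vanishing linking numbers, the largest
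excess over this bound is asymptotic to $n^3/3$, with an error term whose
order lies between $n^{5/2}$ and $n^{14/5}$. We also show that there is no
excess when all the triple linking numbers are non-zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The pairwise linking numbers are the simplest invariants of an oriented link
in $S^3$. They are preserved by link homotopy, and a crossing change alters at
most one of them, by one. The sum of their absolute values is therefore a
lower bound for the number of crossing changes needed to make the link
homotopically trivial. Milnor~\cite{Milnor} placed the linking numbers at the
start of a hierarchy of invariants, which together detect the trivial link
homotopy class. One might expect large values of the higher invariants to
force arbitrarily many further crossing changes. Davis, Orson and
Park~\cite{DOP} showed that they do not: the excess is bounded in terms of the
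number of components. More recently, Bosman, Davis, Martin, Otto and
Vance~\cite{BDMOV} proved that the largest excess grows quadratically; see
also~\cite{BDMV}.

One step up in the hierarchy, the role of the crossing change is played by the
\emph{Delta move}. This move replaces three parallel arcs in a ball by the
pure braid $(\sigma_1\sigma_2^{-1})^{\pm3}$, whose closure is the Borromean
rings. By work of Matveev~\cite{Matveev} and of Murakami and
Nakanishi~\cite{MN}, two links are related by Delta moves exactly when they
have the same linking numbers. Suppose that the linking numbers of $L$ vanish.
Following~\cite{BDMOV}, the \emph{Delta homotopy trivializing number}
$n_\Delta(L)$ is the least number of Delta moves which turn $L$ into a
homotopically trivial link. For a set $T$ of three components, let $\mu_T(L)$
be Milnor's triple linking number, and put
\[ \Lambda(L)=\sum_T|\mu_T(L)|. \]
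A Delta move changes at most one $\mu_T$, by one, so
$n_\Delta(L)\geq\Lambda(L)$. Define
\[ D_n=\sup\{n_\Delta(L)-\Lambda(L)\mid
   \text{$L$ has $n$ components and vanishing linking numbers}\}. \]
A cubic upper bound for $D_n$ is proved in~\cite{BDMOV}. To our knowledge, the
asymptotic behaviour of $D_n$ has remained open. We determine it here.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[ \frac{n^3}{3}-Cn^{14/5}\leq D_n\leq\frac{n^3}{3}-cn^{5/2}. \]
In particular, $D_n/n^3$ converges to $1/3$.
\end{theorem}

Thus, in the worst case, invariants of higher order cost two moves for almost
every triple of components. Theorem~\ref{thm:main} is a consequence of the
more precise statements below.

\subsection{Upper bounds for $n_\Delta$}

Our first estimate applies to an individual link. It is the counterpart of an
estimate for crossing changes from~\cite{BDMOV}, in which each pair of
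components with linking number zero contributes at most two.

\begin{theorem}\label{thm:upper}
Let $L$ be a link with vanishing linking numbers, and fix one of its
components. Let $z$ be the number of triples $T$ which avoid that component
and have $\mu_T(L)=0$. Then
\[ \Lambda(L)\leq n_\Delta(L)\leq\Lambda(L)+2z. \]
In particular, $D_n\leq2\binom{n-1}{3}$.
\end{theorem}

This bound saves only quadratically many moves compared with $2\binom n3$.
More can be saved by letting a pair of opposite moves act together, as a
single move of higher order.

\begin{theorem}\label{thm:saving}
If $p$ is an odd prime and $n\geq3p^2$, then $D_n\leq2\binom n3-2p^5$.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:saving} are proved in
Section~\ref{sec:upper}.

\subsection{Calculations}

In many cases Theorem~\ref{thm:upper} determines $n_\Delta$.

\begin{corollary}\label{cor:exact}
Suppose that $L$ has vanishing linking numbers, and that $\mu_T(L)\neq0$ for
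every triple $T$ avoiding some fixed component. Then
$n_\Delta(L)=\Lambda(L)$. \qed
\end{corollary}

\begin{example}
Let $L$ have four components and vanishing linking numbers. If
$\Lambda(L)\neq0$, then Corollary~\ref{cor:exact} gives
$n_\Delta(L)=\Lambda(L)$. If $\Lambda(L)=0$ and $L$ is homotopically
non-trivial, then $n_\Delta(L)=2$. Indeed, two moves suffice by
Theorem~\ref{thm:upper}, while a single move either is a link homotopy or
makes some $\mu_T$ non-zero. Hence $D_4=2$.
\end{example}

\subsection{Lower bounds for $n_\Delta$}

The links which show that these estimates are asymptotically sharp can be
chosen so that all their small sublinks are trivial up to homotopy.

\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. For every $n$ there is an
$n$-component link $L$ such that every sublink with at most five components is
homotopically trivial, and
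\[ n_\Delta(L)\geq2\binom n3-Cn^{14/5}. \]
\end{theorem}

The proof is a dimension count. A short sequence of Delta moves leaves many
triples of components unused. These triples contain many octahedra, and each
octahedron determines a Milnor invariant of length six. We show that these
invariants are polynomials in a set of parameters which is smaller than the
set of invariants. So they satisfy a polynomial relation, and a generic link
satisfies none of the finitely many relations which arise in this way.
Extremal graph theory was first applied to trivializing numbers
in~\cite{BDMOV}, where it is combined with a calculation for four-component
links.

Theorems~\ref{thm:lower} and~\ref{thm:main} are proved in
Section~\ref{sec:lower}.

\subsection{Outline of the paper}

Section~\ref{sec:notions} collects the results of Habegger and Lin on string
links that we need. Section~\ref{sec:lie} contains some identities in the
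associated graded Lie ring. In Section~\ref{sec:delta} we translate Delta
moves into algebra. The upper bounds are established in
Section~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}.

\subsection{Further remarks and questions}

The proof of Theorem~\ref{thm:lower} applies to all links in an explicit
family, apart from those whose parameters lie on a hypersurface. It does not
single out a particular link. We also do not determine the order of the error
term in Theorem~\ref{thm:main}.

\begin{question}
Is there an exponent $\theta$ with $n^3/3-D_n=n^{\theta+o(1)}$? If so, where
in the interval $[5/2,14/5]$ does it lie?
\end{question}

\section{Notions from link homotopy}\label{sec:notions}

Links and string links are ordered and oriented, with components indexed by
$[n]=\{1,\dots,n\}$. A \emph{link homotopy} is a sequence of isotopies and of
crossing changes between arcs of the same component. Link homotopy classes of
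$n$-strand string links form a group $\HH=\HH(n)$ under stacking. We write
$\widehat\sigma$ for the closure of $\sigma$; every link is such a closure.

Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$, and
$\HH=\gamma_1\supset\gamma_2\supset\cdots$ is the lower central series. Let
$x_{ij}=x_{ji}\in\HH$ be the class of the standard generator of the pure braid
group which links strands $i$ and $j$. The \emph{reduced free group} on a set
of generators is the largest quotient of the free group in which the normal
closure of each generator is abelian.

\subsection{Results on string links}

We use the following facts.

\begin{theorem}[Habegger--Lin~\cite{HL}]\label{thm:HL}
\leavevmode
\begin{enumerate}
\item The link $\widehat\sigma$ is homotopically trivial if and only if
$\sigma=1$ in $\HH$.
\item The $x_{ij}$ generate $\HH$. The kernel of the homomorphism which
deletes strand $k$ is the reduced free group on the $x_{lk}$, $l\neq k$.
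\item We have $\gamma_n=1$, and $\gamma_d/\gamma_{d+1}$ is free abelian of
rank $(d-1)!\binom{n}{d+1}$ for each $d\geq1$.
\end{enumerate}
\end{theorem}

For $T=\{i<j<k\}$, put $\beta_T=[x_{ik},x_{jk}]$. The linking numbers of
$\widehat\sigma$ vanish exactly when $\sigma\in\gamma_2$. In that case, with a
suitable sign convention for $\mu_T$,
\begin{equation}\label{eq:triple}
\sigma\equiv\prod_T\beta_T^{\mu_T(\widehat\sigma)}\pmod{\gamma_3}.
\end{equation}

\subsection{Multilinear Lie polynomials}

Let $F$ be the free Lie ring whose generators, called \emph{letters}, are the
elements of $[n]$. For $A\subset[n]$, let $F_A$ be the span of the monomials
which contain each letter of $A$ once and no other letter. We write
$[y_1,y_2,\dots,y_r]$ for the left-normed bracket
$[\cdots[[y_1,y_2],y_3],\dots,y_r]$.

For any fixed $a\in A$, the left-normed monomials in $F_A$ which begin with
$a$ form a basis of $F_A$; see for instance~\cite{Reutenauer}. So $F_A$ has
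rank $(|A|-1)!$. Applying the Leibniz rule to this basis shows that, for any
two distinct letters $b,c\in A$, the group $F_A$ is also spanned by the
monomials
\begin{equation}\label{eq:twoletters}
\big[[b,a_1,\dots,a_i],[c,a_{i+1},\dots,a_r]\big],\qquad 0\leq i\leq r,
\end{equation}
where $a_1,\dots,a_r$ runs over the orderings of $A\setminus\{b,c\}$.

\section{The graded Lie ring of the string link group}\label{sec:lie}

Let $\hh=\bigoplus_d\hh_d$, where $\hh_d=\gamma_d/\gamma_{d+1}$. The class in
$\hh_d$ of an element $g\in\gamma_d$ is written $\bar g$. The Lie ring $\hh$
is generated by the classes $t_{ij}$ of the $x_{ij}$. The relations of the
pure braid group give the usual infinitesimal relations~\cite{Kohno}
\begin{equation}\label{eq:relations}
[t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0
\end{equation}
for distinct $i,j,k,l$. If $m\in F_A$ and $v\notin A$, let $m_v\in\hh$ be the
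result of substituting $t_{av}$ for each letter $a$. We call $v$ the
\emph{root}. The identities in this section are familiar from the calculus of
tree diagrams; we include their short proofs.

\begin{lemma}\label{lem:identities}
Let $m\in F_A$, and let $u,v,c,c_1,\dots,c_r$ be distinct indices outside $A$.
\begin{enumerate}
\item For $a\in A$ we have $[m_v,t_{ac}]=-m'_v$, where $m'$ is obtained from
$m$ by substituting $[a,c]$ for $a$.
\item $[u,c_1,\dots,c_r]_v=(-1)^r[v,c_r,\dots,c_1]_u$.
\item $[m,c,c_1,\dots,c_r]_v=-\big[m_c,[c,c_1,\dots,c_r]_v\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:relations}, the derivation $[\,\cdot\,,t_{ac}]$ sends $t_{av}$ to
$-[t_{av},t_{cv}]$, and it kills $t_{bv}$ for $b\in A\setminus\{a\}$. This
proves~(1). For~(2), regard $t_{uv}$ as the letter $v$ with root $u$, and
apply~(1) $r$ times.

For~(3), substitute $t_{av}+t_{ac}$ for each letter $a$ of $m$. Since $m$ is
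multilinear and $[t_{av},t_{bc}]=0$ for $a\neq b$, the result is $m_v+m_c$.
Each $t_{av}+t_{ac}$ commutes with $t_{cv}$, so
$[m_v,t_{cv}]=-[m_c,t_{cv}]$. This is the case $r=0$. The general case follows
because $m_c$ commutes with each $t_{c_iv}$.
\end{proof}

For $S\subset[n]$ with $|S|\geq2$, choose $v\in S$ and put
$\hh_S=\{m_v\mid m\in F_{S\setminus\{v\}}\}$. By
Lemma~\ref{lem:identities}(2), this group does not depend on $v$.

\begin{lemma}\label{lem:splitting}
We have $\hh_d=\bigoplus_{|S|=d+1}\hh_S$. For each $v\in S$, the map
$m\mapsto m_v$ is an isomorphism $F_{S\setminus\{v\}}\to\hh_S$.
\end{lemma}

\begin{proof}
By~\eqref{eq:relations}, the subring generated by the $t_{av}$ with $v$ fixed
is an ideal. The sum of these ideals contains all the generators, so it is
$\hh$. By Theorem~\ref{thm:HL}(2), a monomial in the $t_{av}$ vanishes if some
generator occurs in it twice. Hence the $\hh_S$ with $|S|=d+1$ span $\hh_d$.
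After choosing a root $v$ in each $S$, we get a surjection
$\bigoplus_SF_{S\setminus\{v\}}\to\hh_d$. By Theorem~\ref{thm:HL}(3) these are
free abelian groups of the same rank, so the map is an isomorphism.
\end{proof}

In particular, for a triple $T=\{a,b,c\}$ the group $\hh_T$ is infinite
cyclic, generated by $\bar\beta_T=\pm[a,b]_c$.

Suppose now that $S$ is cyclically ordered. Given $v\in S$, list the other
elements of $S$ in cyclic order, starting after $v$. Define
$\phi_S\colon\hh_S\to\Z$ by letting $\phi_S(m_v)$ be the coefficient of this
word in the expansion of $m$ as a non-commutative polynomial. The next
statement is the algebraic form of the cyclic symmetry of Milnor's
invariants~\cite{MilnorIsotopy}.

\begin{lemma}\label{lem:cyclic}
The homomorphism $\phi_S$ is non-zero and does not depend on the choice of
$v$.
\end{lemma}

\begin{proof}
Write the cyclic order as $(u,a_1,\dots,a_r,v)$. It is enough to compare the
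adjacent roots $v$ and $u$ on a basis element $[u,c_1,\dots,c_r]_v$. The only
term of $[u,c_1,\dots,c_r]$ which begins with $u$ is $uc_1\cdots c_r$. The
only term of $(-1)^r[v,c_r,\dots,c_1]$ which ends with $v$ is
$c_1\cdots c_rv$. By Lemma~\ref{lem:identities}(2), both roots therefore give
the value $1$ if $c_i=a_i$ for all $i$, and $0$ otherwise.
\end{proof}

\subsection{Coordinates}\label{sec:coordinates}

For each $S$, choose a root and a basis of $\hh_S$ consisting of left-normed
monomials. Lift each monomial to the corresponding commutator in the $x_{ij}$.
This gives elements $\xi_\alpha\in\HH$, each with a \emph{support} $S_\alpha$.
Order them by increasing size of support. By Lemma~\ref{lem:splitting}, every
element of $\HH$ is uniquely an ordered product
\[ \sigma=\prod_\alpha\xi_\alpha^{c_\alpha(\sigma)},\qquad
   c_\alpha(\sigma)\in\Z. \]
By a theorem of Hall~\cite{Hall} on torsion-free nilpotent groups, the
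coordinates of a product $\sigma\tau$ are rational polynomials in those of
$\sigma$ and $\tau$. Likewise, the coordinates of a power $\sigma^r$ are
rational polynomials in $r$ and those of $\sigma$.

For $S\subset[n]$, let $\HH(S)$ be the string link group with strands indexed
by $S$. Deleting the other strands gives a homomorphism
$\delta_S\colon\HH\to\HH(S)$. It sends $\xi_\alpha$ to the element of the same
name if $S_\alpha\subset S$, and to $1$ otherwise. If $S$ is cyclically
ordered, we extend $\phi_S$ to a function on $\HH$ by
\[ \phi_S(\sigma)=\sum_{S_\alpha=S}c_\alpha(\sigma)\,\phi_S(\bar\xi_\alpha). \]
This function depends only on $\delta_S(\sigma)$. The last non-trivial term of
the lower central series of $\HH(S)$ is a central copy of $\hh_S$. Multiplying
$\delta_S(\sigma)$ by an element $\eta$ of this subgroup adds $\phi_S(\eta)$
to the value of the function.

\section{Delta moves as an algebraic operation}\label{sec:delta}

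We call an element of $\HH$ \emph{elementary} if it is conjugate to some
$\beta_T^{\pm1}$. For distinct $i,j,k$, let $G_{ijk}$ be the subgroup of $\HH$
generated by the $x_{lk}$ with $l\notin\{i,j,k\}$. The use of $\HH$ to study
$n_\Delta$ comes from~\cite{BDMOV}; we need the following form of the
translation.

\begin{prop}\label{prop:translate}
Let $\sigma$ be a string link with vanishing linking numbers.
\begin{enumerate}
\item If $\sigma$ is a product of $N$ elementary elements in $\HH$, then
$n_\Delta(\widehat\sigma)\leq N$.
\item In $\HH$, the element $\sigma$ is a product of at most
$n_\Delta(\widehat\sigma)$ elements of the form
\begin{equation}\label{eq:move}
[\,gx_{ik}g^{-1},\,hx_{jk}h^{-1}],\qquad g,h\in G_{ijk}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
As a pure braid, $\beta_T^{\pm1}$ is a conjugate of a Borromean braid on three
of the strands. So any conjugate of it is one Delta move away from the trivial
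braid. Every class in $\HH$ is represented by a pure braid. Hence a single
Delta move can multiply the class of a given string link by any elementary
element, and~(1) follows.

For~(2), note that the ball containing a Delta move may be taken to be a thin
neighbourhood of a tripod with its ends on the link. The string link $\sigma$
is obtained by cutting $\widehat\sigma$ along a disk. We may slide the ends of
the tripod off this disk, and push any other intersection points across its
boundary. Thus a sequence of Delta moves on $\widehat\sigma$ comes from a
sequence of Delta moves on $\sigma$. The set of elements~\eqref{eq:move} is
closed under inversion, since $i$ and $j$ can be exchanged. By
Theorem~\ref{thm:HL}(1), it is therefore enough to prove the following claim:
if $\tau'$ is obtained from a string link $\tau$ by one Delta move, then
$\tau'\tau^{-1}\in\HH$ is trivial or has the form~\eqref{eq:move}.

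Stack $\tau$ with a representative of its inverse, and choose a link homotopy
from the result to the trivial string link. The crossing changes can be made
away from the tripod. So we may assume that $\tau$ is the trivial string link.
If two of the three arcs lie on the same strand, then the move is a link
homotopy. Otherwise the arcs lie on distinct strands $i,j,k$. In the Borromean
braid, two strands can be kept straight while the third follows a commutator
of their meridians. Thus
\[ \tau'=[\,gx_{ik}^{\pm1}g^{-1},\,hx_{jk}^{\pm1}h^{-1}], \]
where $g$ and $h$ lie in the reduced free group on the $x_{lk}$.

Let $N_i$ and $N_j$ be the normal closures of $x_{ik}$ and $x_{jk}$ in that
group. Both are abelian, so $[N_i,N_j]\subset N_i\cap N_j$ is central in
$N_iN_j$. It follows that inverting an entry of the commutator inverts the
commutator; so the signs can be removed, after exchanging $i$ and $j$ if
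necessary. It also follows that conjugating an entry by an element of $N_iN_j$
does not change the commutator. So we may delete all occurrences of $x_{ik}$
and $x_{jk}$ from $g$ and $h$, and the claim follows.
\end{proof}

\section{Constructing sequences of Delta moves}\label{sec:upper}

We use the standard method of successive approximation in a nilpotent group.
It rests on the following observation.

\begin{lemma}\label{lem:correct}
Let $y_1,\dots,y_N\in\gamma_e$ and $g_1,\dots,g_N\in\gamma_{d-e}$, where
$d>e$. Consider any product in $\HH$ in which the $y_s$ appear as distinct
factors. Replacing each $y_s$ by $g_sy_sg_s^{-1}$ multiplies the product by an
element of $\gamma_d$, whose class is $\sum_s[\bar g_s,\bar y_s]$.
\end{lemma}

\begin{proof}
We have $g_sy_sg_s^{-1}=[g_s,y_s]y_s$. The commutator $[g_s,y_s]$ lies in
$\gamma_d$, and so it is central modulo $\gamma_{d+1}$.
\end{proof}

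\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $L=\widehat\sigma$. The class in $\hh_2$ of an element~\eqref{eq:move}
is $\pm\bar\beta_{\{i,j,k\}}$. So the lower bound follows from
Proposition~\ref{prop:translate}(2) and~\eqref{eq:triple}.

For the upper bound, let $v_0$ be the fixed component. Start with the product
of $\Lambda(L)$ elementary factors given by~\eqref{eq:triple}. Append
$\beta_T\beta_T^{-1}$ for each of the $z$ triples in the statement. The
resulting product is congruent to $\sigma$ modulo $\gamma_3$. It has a factor
of class $\pm\bar\beta_T$ for every triple $T$ avoiding $v_0$.

We claim that for $d\geq3$,
\begin{equation}\label{eq:span}
\hh_d=\sum_{T\not\ni v_0}[\hh_{d-2},\bar\beta_T].
\end{equation}
Let $|S|=d+1$. Take the root $v\in S$ to be $v_0$ if $v_0\in S$, and arbitrary
otherwise. Then $\hh_S$ is spanned by elements $[a,b,c,\dots]_v$ in which
$T=\{a,b,c\}$ avoids $v_0$. By Lemma~\ref{lem:identities}(3) with $m=[a,b]$,
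such an element lies in $[\hh_{d-2},\bar\beta_T]$. This proves the claim.

Suppose that our product is congruent to $\sigma$ modulo $\gamma_d$, with
$d\geq3$. By~\eqref{eq:span} and Lemma~\ref{lem:correct}, we can conjugate its
factors so that it becomes congruent to $\sigma$ modulo $\gamma_{d+1}$. The
factors remain elementary, and their classes in $\hh_2$ do not change. Since
$\gamma_n=1$, after finitely many steps the product equals $\sigma$. Now apply
Proposition~\ref{prop:translate}(1).
\end{proof}

\subsection{A large set of triples which can be omitted}

Let $p$ be an odd prime with $n\geq3p^2$. Partition $[n]$ into parts
$V_0,V_1,V_2$, indexed modulo $3$, and identify a subset of each part with
$\Field_p^2$. Let $U$ be the set of triples $\{a,b,c\}$, with one element in
each of these three subsets, such that $a+b+c$ lies on the parabola
$\{(y,y^2)\mid y\in\Field_p\}$. Then $|U|=p^5$. (Constructions of this kind
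are well known in extremal combinatorics; compare~\cite{Mubayi}.)

An unordered pair of points on the parabola is determined by its sum. This
gives the following property:
\begin{itemize}
\item[($*$)] Suppose that $a\neq a'$ lie in one part, $b\neq b'$ lie in a
second, and $c$ lies in the third. Then the four triples $\{a,b,c\}$,
$\{a',b,c\}$, $\{a,b',c\}$, $\{a',b',c\}$ do not all belong to $U$.
\end{itemize}

Call a four-element set \emph{special} if it contains two triples of $U$.
Label each special set as $\{a,a',b,c\}$, with $a,a'\in V_i$, $b\in V_{i+1}$
and $c\in V_{i+2}$ for some $i$. We call the triple $\{a,a',b\}$
\emph{marked}. By~($*$), each marked triple comes from only one special set.

Let $J\subset F$ be the ideal generated by the following elements:
\begin{itemize}
\item the elements of $F_T$, for each triple $T\notin U$;
\item the element $[b,c,a,a']$, for each special set, labelled as above.
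\end{itemize}

\begin{lemma}\label{lem:ideal}
If $|A|\geq5$, or if $|A|=4$ and $A$ is disjoint from one of the parts, then
$F_A\subset J$.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that $|A|\geq3$, and that some letter of
$A$ lies in no triple of $U$ contained in $A$. Using the basis of left-normed
monomials which begin with that letter, we see that $F_A\subset J$. This
applies whenever $A$ is disjoint from one of the parts.

Since $J$ is an ideal, it remains to treat the case where $|A|=5$ and $A$
meets all three parts. Suppose first that the intersections have sizes
$3,1,1$, and let $b$ and $c$ be the two letters which are alone in their
parts. In a monomial~\eqref{eq:twoletters}, one of the two inner brackets has
at least three letters. Two of its first three letters lie in the same part,
so the monomial belongs to $J$.

Suppose now that the intersections are $\{a,a'\}$, $\{b,b'\}$ and $\{c\}$, in
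some order. By~($*$) we may assume that $\{a,b',c\}\notin U$. A left-normed
monomial which begins with $a$ then lies in $J$, unless its next two letters
are $b$ and $c$ in some order. Hence, modulo $J$, the group $F_A$ is spanned
by
\[ [F_{\{a,b,b',c\}},a']\qquad\text{and}\qquad[F_{\{a,a',b,c\}},b']. \]
The first of these lies in $J$, by the observation applied to the letter $b'$.
So does the second, by the observation applied to $a$ or $a'$, unless
$\{a,a',b,c\}$ is special. Assume that it is special.
By~\eqref{eq:twoletters}, the group $F_{\{a,a',b,c\}}$ is spanned modulo $J$
by
\[ \omega=[[b,a],[c,a']]\qquad\text{and}\qquad\omega'=[[b,a'],[c,a]]. \]
The Leibniz rule gives
\[ [b,c,a,a']=[[b,a,a'],c]+\omega+\omega'+[b,[c,a,a']]. \]
Up to sign, $\omega+\omega'$ is unchanged by exchanging $a$ with $a'$, or $b$
with $c$. So $\omega+\omega'\in J$, however the special set was labelled.
Finally,
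\[ [\omega',b']=[[b,a',b'],[c,a]]+[[b,a'],[c,a,b']]\in J, \]
because neither $\{a',b,b'\}$ nor $\{a,b',c\}$ belongs to $U$. Hence
$[\omega,b']\in J$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
Let $L=\widehat\sigma$ have $n$ components and vanishing linking numbers.
Start with the product~\eqref{eq:triple}, and append two adjacent elementary
factors for each triple $T\notin U$. If $T$ is not marked, append
$\beta_T\cdot\beta_T^{-1}$. If $T=\{a,a',b\}$ is marked, with special set
$T\cup\{c\}$, append
\[ \zeta_T=(x_{bc}\beta_Tx_{bc}^{-1})\cdot\beta_T^{-1}\in\gamma_3. \]
Since $\bar\beta_T=\pm[b,a]_{a'}$, Lemma~\ref{lem:identities}(1) gives
\begin{equation}\label{eq:zeta}
\bar\zeta_T=\pm[b,c,a]_{a'}\in\hh_3.
\end{equation}
The product has $\Lambda(L)+2\binom n3-2p^5$ elementary factors, and it is
congruent to $\sigma$ modulo $\gamma_3$. We will make it equal to $\sigma$ by
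conjugating the factors.

\emph{Degree three.} Every four-element set $S$ contains a triple $T$ which is
neither marked nor in $U$. Indeed, either $S$ has three elements in one part,
or for some $i$ it has two elements in $V_i$ and at least one in $V_{i+2}$.
Taking the remaining element of $S$ as the root,
Lemma~\ref{lem:identities}(3) shows that $\hh_S\subset[\hh_1,\bar\beta_T]$. By
Lemma~\ref{lem:correct}, we can therefore make the product congruent to
$\sigma$ modulo $\gamma_4$ without altering any of the pairs $\zeta_T$.

\emph{Higher degrees.} We claim that for $d\geq4$,
\begin{equation}\label{eq:span2}
\hh_d=\sum_{T\notin U}[\hh_{d-2},\bar\beta_T]
 +\sum_{T\text{ marked}}[\hh_{d-3},\bar\zeta_T].
\end{equation}
Let $|S|=d+1$. If $|S|=5$, some part contains at most one element of $S$, so
we can choose the root $v$ such that $S\setminus\{v\}$ is disjoint from that
part. If $|S|\geq6$, choose any root $v$. In both cases
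Lemma~\ref{lem:ideal} gives $F_{S\setminus\{v\}}\subset J$. The generators of
$J$ are multilinear. Hence $F_{S\setminus\{v\}}$ is spanned by left-normed
monomials of two kinds: those whose first three letters form a triple outside
$U$, and those which begin with one of the generators $[b,c,a,a']$. By
Lemma~\ref{lem:identities}(3) and~\eqref{eq:zeta}, their values at the root
$v$ lie in the first and the second sum in~\eqref{eq:span2}, respectively.
This proves the claim.

Suppose that the product is congruent to $\sigma$ modulo $\gamma_d$, with
$d\geq4$, and express the error using~\eqref{eq:span2}. We apply
Lemma~\ref{lem:correct} twice. First we conjugate the marked pairs, each as a
whole, by elements of $\gamma_{d-3}$. Then we conjugate individual factors by
elements of $\gamma_{d-2}$. This makes the product congruent to $\sigma$
modulo $\gamma_{d+1}$.

The factors remain elementary, with the same classes in $\hh_2$. The first
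operation replaces the product of a marked pair by a conjugate, and the second
changes it by an element of $\gamma_d\subset\gamma_4$. So its class in $\hh_3$
is still $\bar\zeta_T$, and we can continue with the next degree. Eventually
the product equals $\sigma$, and Proposition~\ref{prop:translate}(1) completes
the proof.
\end{proof}

\section{Generic links}\label{sec:lower}

\subsection{Relations among invariants of length six}

We first record which strands take part in each move of a sequence.

\begin{definition}
A \emph{pattern} of length $N$ is a sequence
$\pp=\big((i_s,j_s,k_s)\big)_{s=1}^N$ of ordered triples of distinct elements
of $[n]$. Write $T_s=\{i_s,j_s,k_s\}$. The \emph{weight} $w(T)$ of a triple
$T$ is the number of indices $s$ with $T_s=T$. A triple of weight zero is
\emph{unused}, and the pattern is \emph{even} if all weights are even. Let
$X(\pp)\subset\HH$ be the set of all products
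\begin{equation}\label{eq:product}
\prod_{s=1}^N[\,g_sx_{i_sk_s}g_s^{-1},\,h_sx_{j_sk_s}h_s^{-1}],
\qquad g_s,h_s\in G_{i_sj_sk_s}.
\end{equation}
\end{definition}

For a family $\FF$ of six-element subsets of $[n]$, let $\partial\FF$ be the
family of five-element sets which are contained in some member of $\FF$.

\begin{prop}\label{prop:relation}
Let $\pp$ be a pattern, and let $\FF$ be a family of six-element subsets of
$[n]$. Suppose that each $S\in\FF$ is given a cyclic order in which any three
consecutive elements form an unused triple. If
\begin{equation}\label{eq:count}
|\FF|>6\sum_{R\in\partial\FF}\ \sum_{T\subset R}w(T),
\end{equation}
then the functions $\phi_S$, for $S\in\FF$, satisfy a non-trivial polynomial
relation on $X(\pp)$.
\end{prop}

\begin{proof}
Write $g_s=g_s'g_s''$, where $g_s''$ lies in the third term of the lower
central series of $G_{i_sj_sk_s}$, and
\[ g_s'=\prod_lx_{lk_s}^{y_{s,l}}\prod_{l<l'}[x_{lk_s},x_{l'k_s}]^{y_{s,l,l'}}. \]
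Here $l$ and $l'$ range over the complement of $T_s$. Write $h_s=h_s'h_s''$ in
the same way. We call the integer exponents in the $g_s'$ and $h_s'$ the
\emph{parameters}. The \emph{support} of $y_{s,l}$ is $T_s\cup\{l\}$, that of
$y_{s,l,l'}$ is $T_s\cup\{l,l'\}$, and likewise for the exponents in $h_s'$.

Fix $S\in\FF$. We claim that the value of $\phi_S$ on the
product~\eqref{eq:product} is a rational polynomial in the parameters whose
supports lie in $S$.

To see this, apply $\delta_S$. The factors with $T_s\not\subset S$ become
trivial, and the parameters with support not contained in $S$ disappear.
Consider a factor with $T_s\subset S$, and drop the subscript $s$. The group
$\HH(S)$ is nilpotent of class five. So replacing $g,h$ by $g',h'$ multiplies
this factor by an element of the central subgroup $\hh_S$. Up to sign, that
element is
\begin{equation}\label{eq:variation}
\big([[m,i],j]+[i,[m',j]]\big)_k,
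\end{equation}
where $m_k$ and $m'_k$ are the classes of $\delta_S(g'')$ and $\delta_S(h'')$
in degree three. Here $m$ and $m'$ are Lie polynomials of degree three in the
three letters of $S\setminus T$. Monomials with a repeated letter vanish in
$\hh$, so we may take $m,m'\in F_{S\setminus T}$.

By Lemma~\ref{lem:cyclic}, we can evaluate $\phi_S$ on~\eqref{eq:variation}
using the root $k$. In every word of the expansion, the three letters of
$S\setminus T$ are adjacent. So the value is zero unless $S\setminus T$
consists of three consecutive elements of $S$. But then $T$ would also consist
of three consecutive elements, and hence be unused. This is impossible, since
$T=T_s$.

We may therefore replace every $g_s,h_s$ by $g_s',h_s'$ without changing the
value of $\phi_S$. The claim now follows from Hall's theorem, recalled in
Section~\ref{sec:coordinates}.

Suppose that the support of a parameter lies in a member of $\FF$. Then it
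lies in some $R\in\partial\FF$. For a given $R$ and a given $s$ with
$T_s\subset R$, exactly six of the parameters in $g_s'$ and $h_s'$ have
support in $R$. So the right-hand side of~\eqref{eq:count} bounds the total
number of variables in our $|\FF|$ polynomials. There are more polynomials
than variables, so the polynomials are algebraically dependent.
\end{proof}

\subsection{Counting octahedra}

An \emph{octahedron} in a set $V$ of triples consists of three disjoint pairs
$\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$, such that all eight triples with one
element from each pair belong to $V$. These triples are its \emph{faces}. In
the cyclic order $(a,b,c,a',b',c')$, any three consecutive elements form a
face. We count octahedra by the Cauchy--Schwarz argument of
Erd\H{o}s~\cite{Erdos}.

\begin{prop}\label{prop:octahedra}
There is a constant $K>0$, independent of $n$, with the following property.
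For every even pattern of length $N\leq2\binom n3-2Kn^{14/5}$, there is a
family $\FF$ satisfying the hypotheses of Proposition~\ref{prop:relation}.
\end{prop}

\begin{proof}
Let $U$ be the set of unused triples, and write $|U|=\rho n^3$. Put
$W=\sum_{T\notin U}(w(T)-2)$. Each term of this sum is non-negative, since the
pattern is even. We have $N=2\binom n3-2|U|+W$, and hence
\begin{equation}\label{eq:density}
\rho\geq Kn^{-1/5}\qquad\text{and}\qquad W\leq2\rho n^3.
\end{equation}

\emph{Step 1: bounding the degrees.} The \emph{degree} of a pair is the number
of triples of $U$ which contain it. For $j\geq1$, let $U_j$ consist of those
triples of $U$ for which the largest degree of a pair in the triple lies in
$(2^{j-1}\rho n,2^j\rho n]$. Let $U_0$ consist of the remaining triples of
$U$. Since $\sum_{j\geq0}2^{-j/4}<7$, there is a $j$ with
$|U_j|\geq2^{-j/4}|U|/7$. Put $V=U_j$ and $M=2^j\rho n$.

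Every pair lies in at most $M$ triples of $V$. Moreover, there is a set of at
most $6|U|/M$ pairs such that each triple of $V$ contains one of them. For
$j\geq1$ take the pairs of degree greater than $M/2$, and for $j=0$ take all
pairs.

\emph{Step 2: there are many octahedra.} Let $Q$, $P$ and $O$ be the numbers
of tuples
\[ (a;b;c,c'),\qquad(a;b,b';c,c'),\qquad(a,a';b,b';c,c'), \]
respectively, in which every choice of one entry from each of the three groups
gives a triple of $V$. Entries in the same group are allowed to coincide. By
the Cauchy--Schwarz inequality and Step~1,
\[ Q\geq\frac{|V|^2}{6|U|/M}\geq\frac{2^{j/2}\rho^2n^4}{294}. \]
Two more applications of the same inequality give $P\geq Q^2/n^3$ and
$O\geq P^2/n^4$. With $\kappa=294^{-4}$, we obtain
\[ O\geq\kappa\,4^j\rho^8n^6=\kappa\rho^6M^2n^4. \]
In particular $O\geq\kappa K^8n^4$, by~\eqref{eq:density}. Since
$P\leq n^2\sqrt O$, it follows that
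\begin{equation}\label{eq:ratios}
P\leq\frac{O}{\sqrt\kappa\,K^4}\qquad\text{and}\qquad
\rho n^3M^2\leq\frac{O}{\kappa\rho^5n}\leq\frac{O}{\kappa K^5}.
\end{equation}

Let $\FF$ be the family of six-element sets which carry an octahedron in $V$.
For each such set choose one octahedron, and use it to define the cyclic order
as above. Any three consecutive elements then form an unused triple. In a
tuple counted by $O$, entries from different groups are distinct. So at most
$3P$ of these tuples have a repeated entry, and
\begin{equation}\label{eq:left}
|\FF|\geq\frac{O-3P}{720}.
\end{equation}

\emph{Step 3: there are few parameters.} Every member of $\partial\FF$ is the
set of entries of a tuple counted by $P$, so $|\partial\FF|\leq P$.

Let $T\notin U$, and suppose that $T\subset R\in\partial\FF$. Then $T$ is not
a face of an octahedron in $V$ containing $R$. So, with suitable labels,
$T=\{a,a',b\}$ and $R\setminus T$ is $\{c,c'\}$ or $\{c,b'\}$. In both cases
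$R$ is obtained from $T$ by adding two elements in turn, each of which forms a
triple of $V$ with a pair of elements already present. Hence $T$ lies in at
most $3M\cdot6M=18M^2$ members of $\partial\FF$.

A five-element set contains ten triples. Splitting each non-zero weight as
$2+(w(T)-2)$ and using~\eqref{eq:density}, we get
\begin{equation}\label{eq:right}
6\sum_{R\in\partial\FF}\ \sum_{T\subset R}w(T)
\leq6\,(20P+18M^2W)\leq120P+216\rho n^3M^2.
\end{equation}
By~\eqref{eq:ratios}, the right-hand side of~\eqref{eq:left} exceeds that
of~\eqref{eq:right} once $K$ is larger than an absolute constant. This
gives~\eqref{eq:count}.
\end{proof}

\subsection{Consequences for $n_\Delta$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C=2K$, where $K$ is given by Proposition~\ref{prop:octahedra}. After
increasing $K$, we may assume that the asserted bound is negative for
$n\leq5$. So let $n\geq6$.

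Let $B$ be the set of indices $\alpha$ with $|S_\alpha|=6$. For $c\in\Z^B$,
put
\[ \sigma_c=\prod_{\alpha\in B}\xi_\alpha^{c_\alpha}\in\gamma_5. \]
We have $\delta_S(\sigma_c)=1$ whenever $|S|\leq5$. So every sublink of
$\widehat{\sigma_c}$ with at most five components is homotopically trivial.

Let $\pp$ be an even pattern of length at most $2\binom n3-Cn^{14/5}$. By
Propositions~\ref{prop:relation} and~\ref{prop:octahedra}, there is a family
$\FF$ such that the functions $\phi_S$, $S\in\FF$, satisfy a non-trivial
polynomial relation on $X(\pp)$. The functions $c\mapsto\phi_S(\sigma_c)$ are
non-zero linear forms in disjoint sets of variables, so they are algebraically
independent. Hence there is a non-zero polynomial $f_\pp$ on $\Z^B$ which
vanishes at every $c$ with $\sigma_c\in X(\pp)$.

There are only finitely many such patterns. Choose $c\in\Z^B$ at which none of
the $f_\pp$ vanishes, and let $L=\widehat{\sigma_c}$. By
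Proposition~\ref{prop:translate}(2), we have $\sigma_c\in X(\pp)$ for some
pattern $\pp$ of length at most $n_\Delta(L)$. In $\hh_2$, the class of
$\sigma_c$ is zero, while the $s$th factor of~\eqref{eq:product} has class
$\pm\bar\beta_{T_s}$. The $\bar\beta_T$ form a basis of $\hh_2$, so $\pp$ is
even. By the choice of $c$, the length of $\pp$ is greater than
$2\binom n3-Cn^{14/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The links of Theorem~\ref{thm:lower} have vanishing linking numbers and
$\Lambda(L)=0$. Since $2\binom n3\geq n^3/3-n^2$, the lower bound follows. For
large $n$, Bertrand's postulate gives an odd prime $p$ with
$\frac12\sqrt{n/3}\leq p\leq\sqrt{n/3}$. Theorem~\ref{thm:saving} then gives
$D_n\leq n^3/3-2(n/12)^{5/2}$.
\end{proof}

\end{document}
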